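\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\pr{\partial}
\DeclareMathOperator{\tr}{tr}

\title[Uniqueness of cylindrical blowups]{A Short Proof of Uniqueness of Cylindrical Blowups for Forced Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hirsch and Zhu that multiplicity one cylindrical tangent flows of forced mean curvature flow are unique, in any codimension. Without forcing, the theorem is due to Colding and Minicozzi. The monotonicity formula and H\"older's inequality show, in a single step, that the rescaled flow is graphical on a ball so large that cutoff errors are negligible. The rest is a Taylor expansion of the Gaussian area. The rigidity of the cylinder is not used.
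\end{abstract}

\maketitle

\section{Introduction}

A singularity of mean curvature flow (MCF) is studied through its tangent flows, the subsequential limits of parabolic dilations about the singular point. The uniqueness problem asks whether the limit can depend on the subsequence. When the limit is a round cylinder, the issue is whether the axis can keep turning as the scale decreases.

We consider this problem for \emph{forced} MCF. Let $\mathcal U\subset\R^N$ be open and let $\mathbf F$ be a smooth vector field on $\mathcal U$. A smooth, embedded MCF with forcing is a smooth family of properly embedded submanifolds $M^n_s\subset\mathcal U$, without boundary, moving by
\[
\frac{dx}{ds}=\mathbf H+\mathbf F^\perp .
\]
Our purpose is a short proof of the main theorem of Hirsch and Zhu \cite[Theorem 1.1]{HZ}.

\begin{theorem}\label{thm:main}
Let $M^n_s$ be a smooth, embedded MCF with forcing in $\mathcal U\subset\R^N$. Suppose that some tangent flow at a singular point is a multiplicity one cylinder. Then every tangent flow at that point is the same cylinder, with the same axis and with multiplicity one.
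\end{theorem}

The proof is unchanged if $\mathbf F=\mathbf F(x,T_xM_s)$ also depends smoothly on the tangent plane. This is the form that MCF in a Riemannian manifold takes after an isometric embedding. We do not discuss the companion result of \cite{HZ} on general closed shrinkers.

\subsection{Background and history}

Simon \cite{Sim} introduced {\L}ojasiewicz inequalities as a tool for proving uniqueness of blowups, and Schulze \cite{Sch} applied them to compact tangent flows. For $\mathbf F=0$, Theorem \ref{thm:main} was proved by Colding and Minicozzi, first for hypersurfaces \cite{CM15} and then in any codimension \cite{CM19}. They deal with the noncompactness of the cylinder by alternating an \emph{extension step} and an \emph{improvement step}, gaining a small factor in the graphical radius in each round, until that radius can be compared with a `shrinker scale'. This scheme comes from the rigidity theorem of Colding, Ilmanen and Minicozzi \cite{CIM}. Zhu \cite{Zhu} obtained the improvement step by Taylor expansion of the shrinker equation. Hirsch and Zhu carried the extension step over to forced flows; they quote the improvement step from \cite{CM19}, and they also use the rigidity theorem.

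Two other approaches are known for unforced flows. Ghosh \cite{Gho} treats hypersurfaces by constructing comparison flows modelled on the non-integrable Jacobi fields and proving a three-annulus lemma relative to them. Bamler and Lai \cite{BL} work in any codimension. They use pseudolocality and a time-dependent gauge to reduce the flow to ordinary differential inequalities for its modes, which also gives much finer asymptotics than we obtain here.

The present proof needs no iteration in the radius, rigidity theorem, comparison flows, moving gauge or evolution equations for modes. We take from the literature only Huisken's formula, the compactness theorem for Brakke flows, Schauder estimates, and the Gaussian area and spectrum of the cylinder.

\subsection{Proof strategy}

Let $\Sigma_t$ be the rescaled flow, and let $\varphi(t)$ be the Gaussian $L^2$ norm of $\mathbf H+x^\perp/2$. It is enough to show that $\varphi$ is integrable. Let $E=E(t)$ be the squared Gaussian $L^2$ distance from $\Sigma_t$ to the nearest cylinder, plus a term $e^{-t/2}$ that absorbs the forcing.

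The truncated squared distance to a shrinking cylinder is a subsolution of a heat equation on the flow, whether or not the flow is graphical. Its value at $x\in\Sigma_{t+T}$ is therefore bounded by a Gaussian average over $\Sigma_t$ centred at $e^{-T/2}x$. For a fixed large $T$ this centre is so much nearer the origin that H\"older's inequality bounds the average by almost $E$, even where the Gaussian weight of $x$ is a high power of $E$. So $\Sigma_{t+T}$ is a graph of $C^1$ norm almost $E^{1/2}$, outside a set of negligible Gaussian area.

With this uniform bound, every cubic error term is trivially $O(E^{4/3})$. Expanding the Gaussian area $F$, whose integrand involves only first derivatives, we find for $\tau$ near $t+T$ that
\[
E(\tau)\le C\varphi(\tau)+\tfrac12E(t),\qquad \int_\tau^\infty\varphi^2\le C\varphi(\tau)^2+CE(t)^{4/3}.
\]
The first inequality keeps the flow near the set of cylinders, and the two together give the integrability of $\varphi$.

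Several ingredients are borrowed. Subsolutions built from distance functions underlie the non-concentration estimates of Lotay, Schulze and Sz\'ekelyhidi \cite{LSS}, Li and Sz\'ekelyhidi \cite{LS}, and Ghosh \cite{Gho}. The truncated distance to a cylinder is used in this way, for hypersurfaces, by Sun, Wang and Xue \cite{SWX}; for distance functions in higher codimension see \cite{AS}. Our H\"older estimate is an elementary form of Gaussian hypercontractivity. That the outward drift can make cutoff errors of arbitrarily high order is central to \cite{BL}. Applying a stationary inequality after a time delay appears, for Ricci flow, in \cite{Li}. Proposition \ref{prop:loj} is a weak form of the second order obstruction in \cite{CM19,Zhu}, and rests on a Hermite polynomial identity familiar from semilinear blowup \cite{FK}. Lemma \ref{lem:reg} uses White's blowup argument \cite{Whi05}, and the final summation is that of {\L}ojasiewicz. Our contribution is to combine these so that one pointwise estimate replaces the whole iteration.

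\subsection*{Overview of the paper}

Section \ref{sec:prelim} adapts standard consequences of the monotonicity formula to forced flows. Section \ref{sec:extension} produces the graph and Section \ref{sec:improvement} expands its Gaussian area. Theorem \ref{thm:main} is proved in Section \ref{sec:uniqueness}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix $1\le k\le n$ and put $a=\sqrt{2k}$. A \emph{cylinder} $\Gamma$ is a rotation about the origin of
\[
\{(y,w,z)\in\R^{k+1}\times\R^{n-k}\times\R^{N-n-1}:\ |y|=a,\ z=0\},
\]
and we always use such coordinates for the cylinder at hand. We write $d_\Gamma$ for the distance to $\Gamma$ and $\pi_\Gamma$ for the nearest point projection, which has bounded derivatives on $\{d_\Gamma\le1\}$. Set
\[
\rho(x)=(4\pi)^{-n/2}e^{-|x|^2/4},\qquad F(\Sigma)=\int_\Sigma\rho,\qquad \phi=\mathbf H+\frac{x^\perp}2,\qquad \Theta=F(\Gamma).
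\]
By Stone's computation \cite{Sto}, $\Theta\le\sqrt{2\pi/e}<2$.

\begin{definition}
A submanifold $\Sigma$ is an \emph{$\eta$-graph over $\Gamma$ in $B_r$} if there is a normal field $U$ on $\Gamma\cap B_r$, with $|U|+|\nabla U|\le\eta$, whose graph $\{p+U(p)\}$ lies in $\Sigma$ and contains $\Sigma\cap B_{r-1}$.
\end{definition}

For a function $g(x,s)$ on spacetime we write $\Box g=\pr_sg-\tr_{T_xM_s}D^2g$.

\subsection{Forced flows and rescaling}

From now on $M_s$, $s<0$, is the flow in Theorem \ref{thm:main}, the singular point is $(0,0)$, and $\sqrt{-s}\,\Gamma_0$ is the given tangent flow.

The area is bounded near the singular point. Indeed, suppose $|\mathbf F|\le K$ on $\overline B_r\subset\mathcal U$. For $s\ge s_*$ the function $g=(r^2-|x|^2-(2n+2Kr)(s-s_*))_+^3$ satisfies $\Box g+K|Dg|\le0$, so the first variation formula gives $\frac d{ds}\int_{M_s}g\le K^2\int_{M_s}g$. If $|s_*|$ is small, this bounds the area in $B_{r/2}$. After dilating and restricting, we may thus assume that $M_s$ is a flow in $B_2$ for $s\in[-1,0)$, that its area is bounded, and that $\mathbf F$ and each of its derivatives are bounded. Constants $C$ may depend on this flow, but not on any choice of point, time or cylinder.

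The rescaled flow $\Sigma_t=e^{t/2}M_{-e^{-t}}$ has normal velocity $\phi+e^{-t/2}\mathbf F^\perp$, with $\mathbf F$ evaluated at $e^{-t/2}x$. By hypothesis, $\Sigma_t\to\Gamma_0$ as Radon measures along some sequence of times tending to infinity. Put
\[
\varphi(t)=\Big(\int_{\Sigma_t\cap B_{e^{t/2}}}|\phi|^2\rho\Big)^{1/2}.
\]

\subsection{Almost monotonicity and area bounds}

For $X=(x_0,s_0)$ and $s<s_0$ let
\[
\Phi_X(x,s)=(4\pi(s_0-s))^{-n/2}e^{-\frac{|x-x_0|^2}{4(s_0-s)}},\qquad \xi=\mathbf H+\frac{(x-x_0)^\perp}{2(s_0-s)} .
\]
Take Huisken's weighted formula \cite{Hui,Eck} and add the first variation in the direction $\mathbf F^\perp$. For $g$ compactly supported in space, the result is
\begin{equation}\label{eq:huisken}
\frac d{ds}\int_{M_s}g\,\Phi_X=\int_{M_s}\big(\Box g+\langle Dg,\mathbf F^\perp\rangle-g\langle\xi,\xi+\mathbf F^\perp\rangle\big)\Phi_X .
\end{equation}

\begin{lemma}\label{lem:mono}
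Let $|x_0|,|s_0|\le\frac12$ and $-1\le s_1<\min(s_0,0)$.
\begin{enumerate}
\item For $s_1\le s_2<\min(s_0,0)$ we have $\int_{M_{s_2}}\Phi_X\le C$ and
\[
\int_{M_{s_2}}\Phi_X+\frac12\int_{s_1}^{s_2}\!\!\int_{M_s\cap B_1}|\xi|^2\Phi_X\,ds\le\int_{M_{s_1}}\Phi_X+C(s_0-s_1).
\]
\item Let $f(x,s)$ be smooth, with $0\le f\le1$, $|Df|^2\le C_0f/|s|$ and $\Box f\le C_0f/|s|$. If $s_0<0$ and $x_0\in M_{s_0}$, then, with $C$ depending also on $C_0$,
\[
f(X)\le\Big(\frac{s_1}{s_0}\Big)^{C}\Big(\int_{M_{s_1}}f\,\Phi_X+C|s_1|\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a cutoff $0\le\psi\le1$, compactly supported in $B_2$ and equal to $1$ on $B_1$. We have $-\langle\xi,\xi+\mathbf F^\perp\rangle\le-\frac12|\xi|^2+C$ everywhere, and $\Phi_X\le C(s_0-s)$ outside $B_1$. So \eqref{eq:huisken} and the area bound give
\[
\frac d{ds}\int_{M_s}\psi\Phi_X+\frac12\int_{M_s}\psi|\xi|^2\Phi_X\le C\int_{M_s}\psi\Phi_X+C .
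\]
By Gronwall's inequality, starting at $s=-1$, the right side is bounded. Integrating and using $\int_{M_s}(1-\psi)\Phi_X\le C(s_0-s)$ proves (1).

For (2) take $g=\psi f$ and $I(s)=\int_{M_s}g\,\Phi_X$. The terms containing derivatives of $\psi$ are again bounded, since $s_0-s\le|s|$. Also $|Df||\mathbf F|\le Cf/|s|+C$. Hence $I'\le CI/|s|+C$. Now integrate, noting that $I(s)\to f(X)$ as $s\nearrow s_0$.
\end{proof}

We record three consequences of (1). First, comparing $\Phi_X$ with the kernel of twice the variance gives, for $|x_0|\le\frac12$ and $-\frac12\le s<s_0\le0$,
\begin{equation}\label{eq:tail}
\int_{M_s\setminus B_{r\sqrt{s_0-s}}(x_0)}\Phi_X\le Ce^{-r^2/8};\qquad\text{in particular}\quad\int_{\Sigma_t\setminus B_r}\rho\le Ce^{-r^2/8}\quad(t\ge1).
\end{equation}
Second, the case $X=(0,0)$ shows that $F(\Sigma_t)$ has a limit. By \eqref{eq:tail} the limit is $F(\Gamma_0)$, so
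\begin{equation}\label{eq:energy}
\lim_{t\to\infty}F(\Sigma_t)=\Theta,\qquad \frac12\int_t^\infty\varphi^2\le F(\Sigma_t)-\Theta+Ce^{-t}.
\end{equation}
Third, $\int_{M_{s_1}}\Phi_X$ is continuous in $X$ for fixed $s_1$. Letting $X\to(0,0)$ and then $s_1\to0$ in (1), we get
\begin{equation}\label{eq:density}
\limsup_{X\to(0,0),\ s\to0}\ \int_{M_s}\Phi_X\le\Theta<2 .
\end{equation}

\subsection{Local regularity}

We use two standard facts.

\emph{Compactness} (\cite[Section 7]{Ilm}, \cite[Section 11]{Whi97}). Consider forced flows on a common time interval, in balls exhausting $\R^N$, with locally uniformly bounded areas and with forcing terms tending uniformly to zero. Then a subsequence converges at each time as Radon measures, and the limit is integer rectifiable at almost every time.

\emph{Interior estimates.} If $r\le1$ and $|A|\le1/r$ on $B_r(x_0)\times[s_0-r^2,s_0]$, then $|\nabla^lA|\le C_lr^{-1-l}$ at $(x_0,s_0)$. To see this in the presence of forcing, scale to $r=1$. On a smaller parabolic ball, the sheet through $(x_0,s_0)$ is the graph of a solution of $\pr_su-g^{ij}(Du)u_{ij}=b(x,u,Du)$, with $b$ smooth. Since $Du$, $D^2u$ and $\pr_su$ are bounded, $Du$ is H\"older continuous in space and time. The scalar Schauder estimates then apply to each component of $u$, and successively to its derivatives.

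\begin{lemma}\label{lem:reg}
There is $\epsilon>0$ with the following property. Let $x_0\in M_{s_0}$ and $|x_0|,|s_0|,r\le\epsilon$. Suppose that $M_s\cap B_r(x_0)$ lies within distance $\epsilon r$ of a fixed affine $n$-plane for all $s\in[s_0-r^2,s_0]$. Then $|A|(x_0,s_0)\le(\epsilon r)^{-1}$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples with $\epsilon_i\to0$. Translate their centres to $(0,0)$ and dilate by $(\sqrt{\epsilon_i}\,r_i)^{-1}$. The resulting flows $M^i_s$ have $|A|(0,0)\to\infty$, and they lie within $\sqrt{\epsilon_i}$ of a plane on the backward parabolic ball of radius $1/\sqrt{\epsilon_i}$. Their areas are locally bounded by Lemma \ref{lem:mono}. So for some $\sigma<0$, a subsequence of $M^i_\sigma$ converges to an integer rectifiable measure supported in a plane. By \eqref{eq:density}, the Gaussian integrals of this measure, at all centres and scales, are at most $\Theta<2$. Its multiplicity is therefore at most one. By \eqref{eq:tail} and Lemma \ref{lem:mono}(1), any points $Y_i=(y_i,s_i)\to(0,0)$ with $s_i\le0$ then satisfy
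\begin{equation}\label{eq:one}
\limsup_{i\to\infty}\ \sup_{\sigma\le s<s_i}\int_{M^i_s}\Phi_{Y_i}\le1 .
\end{equation}

By the usual point selection, we can choose such $Y_i$ on $M^i$ so that $\lambda_i=|A|(Y_i)\to\infty$, and $|A|\le2\lambda_i$ on the backward parabolic ball of radius $L_i/\lambda_i$ about $Y_i$, where $L_i\to\infty$. Dilate by $\lambda_i$ about $Y_i$. By the interior estimates, a subsequence converges smoothly to a complete unforced flow on $(-\infty,0]$ with $|A|\le2$ and $|A|(0,0)=1$. Its Gaussian integrals centred at $(0,0)$ are at most $1$ by \eqref{eq:one}, and at least $1$ by monotonicity. So equality holds in Huisken's formula, and the limit is self-similar. A self-similar flow whose curvature is bounded up to time $0$ is flat, which is a contradiction.
\end{proof}

\section{The extension step}\label{sec:extension}

In this section we turn integral closeness to a cylinder into $C^1$ closeness on a large ball at a later time. Define the \emph{excess}
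\[
E(t)=e^{-t/2}+\min_\Gamma\int_{\Sigma_t}\min(d_\Gamma^2,1)\,\rho ,
\]
where the minimum is over all cylinders. By \eqref{eq:tail} and the hypothesis of Theorem \ref{thm:main},
\begin{equation}\label{eq:liminf}
\liminf_{t\to\infty}E(t)=0 .
\end{equation}

\begin{theorem}\label{thm:extension}
Let $T=15$. Suppose that $E=E(t)$ is sufficiently small, and put $R=\sqrt{\log(1/E)}$. Then for each $\tau\in[t+T,t+T+1]$, the slice $\Sigma_\tau$ is an $E^{0.46}$-graph over a cylinder in $B_{8R}$.
\end{theorem}

The numerical values are chosen for convenience. What matters is that the exponent is larger than $1/3$.

\subsection{The distance to a shrinking cylinder}

Fix a smooth nondecreasing function $\beta:[0,\infty)\to[0,1]$ that is the identity on $[0,\frac18]$ and is constant on $[\frac14,\infty)$. Thus $\beta(\sigma)$ is comparable to $\min(\sigma,1)$.

\begin{lemma}\label{lem:sub}
For any cylinder $\Gamma$, the function $f(x,s)=\beta\big(d_\Gamma(x/\sqrt{-s})^2\big)$ satisfies $|Df|^2\le Cf/|s|$ and $\Box f\le Cf/|s|$.
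\end{lemma}

\begin{proof}
Put $a_s=\sqrt{-2ks}$ and $u=|y|-a_s$. The distance $d$ to $\sqrt{-s}\,\Gamma$ satisfies $d^2=u^2+|z|^2$, and $f=\beta(\sigma)$ with $\sigma=d^2/|s|$. We need only consider the region $\sigma\le\frac14$, where $|y|\ge a_s/2$. There
\[
\tfrac12\pr_s(d^2)=\frac{ku}{a_s},\qquad \tfrac12D^2(d^2)=P_1+\frac u{|y|}P_2 .
\]
Here $P_1$ is the projection onto the span of $y/|y|$ and the $z$ directions, and $P_2$ is the projection onto the $k$ directions of $\R^{k+1}$ orthogonal to $y$. Write the traces of $P_1$ and $P_2$ over $T_xM_s$ as $\alpha$ and $k-\alpha'$. Then $\alpha'\ge0$. As $I-P_1-P_2$ is a projection of rank $n-k$, we also have $\alpha'\le\alpha$. Since $u\le|y|$, it follows that
\[
\tfrac12\Box(d^2)=\frac{ku^2}{a_s|y|}-\alpha+\frac u{|y|}\alpha'\le\frac{ku^2}{a_s|y|}\le\frac{d^2}{|s|}.
\]
Hence $\Box\sigma\le3\sigma/|s|$. Moreover $|D\sigma|^2=4\sigma/|s|$, and the chain rule gives the lemma.
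\end{proof}

\subsection{Proof of the extension step}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Let $\Gamma$ attain the minimum in $E(t)$. Since $e^{-t/2}\le E$, the time $t$ is large and $e^{-t/2}R$ is small. So all the centres used below are as close to $(0,0)$ as we wish.

\textbf{Step 1: A pointwise bound.} We claim that
\begin{equation}\label{eq:pointwise}
d_\Gamma\le CE^{0.49}\quad\text{on }\Sigma_\tau\cap B_{10R},\qquad \tau\in[t+13,t+16].
\end{equation}
Let $x$ be such a point and put $b=e^{(t-\tau)/2}x$, so that $|b|\le R/50$. Apply Lemma \ref{lem:mono}(2) to the function in Lemma \ref{lem:sub}, with $X=(e^{-\tau/2}x,-e^{-\tau})$ and $s_1=-e^{-t}$. On $\Sigma_t$ the kernel becomes $(4\pi\kappa)^{-n/2}e^{-|p-b|^2/4\kappa}$ with $\kappa=1-e^{t-\tau}\in[\frac12,1]$, and this is at most $C\rho(p-b)$. Thus
\[
\min(d_\Gamma(x)^2,1)\le C\int_{\Sigma_t}\min(d_\Gamma(p)^2,1)\,\rho(p-b)+Ce^{-t}.
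\]
Expanding the squares shows that
\[
\rho(p-b)=e^{99|b|^2/4}\,\rho(p)^{0.99}\,\rho(p-100b)^{0.01}.
\]
The first factor is at most $e^{R^2/100}=E^{-0.01}$, and $\int_{\Sigma_t}\rho(p-100b)\le C$ by Lemma \ref{lem:mono}(1). H\"older's inequality now gives
\[
\min(d_\Gamma(x)^2,1)\le CE^{-0.01}E^{0.99}+CE^2\le CE^{0.98},
\]
which proves \eqref{eq:pointwise}.

\textbf{Step 2: Curvature bounds.} Let $x\in\Sigma_\tau\cap B_{9R}$ with $\tau\in[t+14,t+16]$, let $X$ be as above, and put $r=ce^{-\tau/2}$ for a small constant $c$. By \eqref{eq:pointwise}, in the backward parabolic ball of radius $r$ about $X$ the flow lies within $C(c^2+E^{0.49})e^{-\tau/2}$ of one tangent plane of $e^{-\tau/2}\Gamma$. This is at most $\epsilon r$ if we first fix $c$ small and then take $E$ small. So Lemma \ref{lem:reg} gives $|A|\le C$ on $\Sigma_\tau\cap B_{9R}$. By the interior estimates,
\[
|\nabla^lA|\le C_l\quad\text{on }\Sigma_\tau\cap B_{9R-1},\qquad\tau\in[t+15,t+16].
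\]

\textbf{Step 3: The graph.} Fix $\tau\in[t+15,t+16]$. Each point of $\Sigma_\tau\cap B_{9R-2}$ is the centre of a disc in $\Sigma_\tau$ of definite size and bounded geometry. By \eqref{eq:pointwise} this disc is almost parallel to $\Gamma$, so it is the graph of a normal field $U$ with $|U|\le CE^{0.49}$ and $\|U\|_{C^{20}}\le C$. By interpolation,
\[
|U|+|\nabla U|\le C(E^{0.49})^{19/20}\le E^{0.46}.
\]
Consequently, over the connected set $\Gamma\cap B_{8R}$, the restriction of $\pi_\Gamma$ to $\Sigma_\tau\cap B_{9R}$ is a proper local diffeomorphism. It is therefore a covering, with some number $m\ge0$ of sheets. Since $|p^\perp|=a$ on $\Gamma$, the ratio $\rho(p+U)/\rho(p)$ is uniformly close to $1$. With \eqref{eq:tail} this gives $F(\Sigma_\tau)=m\Theta(1+o(1))+o(1)$ as $E\to0$. By \eqref{eq:energy}, $m=1$.
\end{proof}

\section{The improvement step}\label{sec:improvement}

This section concerns entire graphs over a fixed cylinder $\Gamma$. No flow is involved.

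\subsection{The Gaussian area of a graph}

Write a normal field as $U=u\nu+v$, where $\nu=y/|y|$ and $v$ takes values in the $z$ directions. Put $\nabla U=(\nabla u,\nabla v)$ and $jU=(U,\nabla U)$. Let $H^1$ be the Gaussian Sobolev space, with norm $\|U\|^2=\int_\Gamma|jU|^2\rho$.

The graph of $U$ has induced metric $g_U=(1+u/a)^2g_{S^k_a}+dw^2+du^2+|dv|^2$. Its Gaussian area is
\[
\mathcal F(U)=\int_\Gamma\mathcal A(jU)\,\rho,\qquad\mathcal A(jU)=e^{-au/2-|U|^2/4}\sqrt{\det g_U}.
\]
In orthonormal frames adapted to the product $\Gamma=S^k_a\times\R^{n-k}$, the integrand $\mathcal A$ is a smooth function on $\{|jU|\le1\}$ that does not depend on the point of $\Gamma$. As $a^2=2k$, we have
\begin{align*}
(1+u/a)^ke^{-au/2-u^2/4}&=1-\frac{u^2}2+\frac{u^3}{6a}+O(u^4),\\
(1+u/a)^{-k}\sqrt{\det g_U}&=1+\tfrac12|\nabla U|^2+O(|jU|^3).
\end{align*}
The last error is $O(|jU|^4)$ if the derivatives of $U$ along the sphere vanish. Therefore
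\begin{equation}\label{eq:taylor}
\mathcal A(jU)=1+\tfrac12\big(|\nabla U|^2-u^2-\tfrac12|v|^2\big)+\mathcal T(jU,jU,jU)+O(|jU|^4),
\end{equation}
where $\mathcal T$ is a symmetric trilinear form, and
\begin{equation}\label{eq:cubic}
\mathcal T(jU_1,jU_2,jU_3)=\frac{u_1u_2u_3}{6a}\qquad\text{whenever }U_i=u_i(w)\nu .
\end{equation}

The second variation of $\mathcal F$ at $0$ is the bounded bilinear form $B$ on $H^1$ with
\[
B(U,U)=\int_\Gamma\big(|\nabla U|^2-u^2-\tfrac12|v|^2\big)\rho .
\]
It is diagonalised by the eigenfunctions of $-\Delta+\frac12w\cdot\nabla$. These are the products of a spherical harmonic of degree $i$ and a Hermite polynomial of degree $l$, with eigenvalue $\frac{i(i+k-1)}{2k}+\frac l2$. The kernel of $B$ thus corresponds to $(i,l)=(0,2),(1,1)$ for $u$, and to $(i,l)=(1,0),(0,1)$ for $v$. It is the orthogonal sum of
\[
\mathcal Q=\Big\{q(w)\nu:\ q=\sum c_{il}(w_iw_l-2\delta_{il})\Big\}\qquad\text{and}\qquad\mathcal R=\{(Jp)^\perp:\ J\in\mathfrak{so}(N)\},
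\]
where the rotations $\mathcal R$ account for the last three cases. The orthogonal projections $\Pi_{\mathcal Q}$ and $\Pi_{\mathcal R}$ are the same in the Gaussian $L^2$ space and in $H^1$.

\subsection{A {\L}ojasiewicz inequality}

\begin{proposition}\label{prop:loj}
Let $U$ be a $C^1$ normal field on $\Gamma$ with $|jU|\le\eta\le1$ and $\|\Pi_{\mathcal R}U\|\le\eta^2$. Suppose that $|\mathcal F'(U)V|\le\delta\|V\|$ for all $V\in H^1$. Then
\[
\|U\|^2\le C(\delta+\eta^3),\qquad|\mathcal F(U)-\Theta|\le C(\delta^2+\eta^3).
\]
\end{proposition}

\begin{proof}
Here $\mathcal F'(U)V=\int_\Gamma D\mathcal A(jU)[jV]\,\rho$. Expanding $D\mathcal A$ gives
\begin{equation}\label{eq:first-var}
\Big|B(U,V)+3\int_\Gamma\mathcal T(jU,jU,jV)\rho\Big|\le(\delta+C\eta^3)\|V\| .
\end{equation}
In particular $|B(U,V)|\le(\delta+C\eta^2)\|V\|$. Take $V=U_+-U_-$, where $U_\pm$ are the components of $U$ in the positive and negative eigenspaces of $B$. The nonzero eigenvalues are bounded away from zero, so $B(U,V)\ge c\|V\|^2$. Hence $\|U_++U_-\|=\|V\|\le C(\delta+\eta^2)$. Writing $Q=q\nu=\Pi_{\mathcal Q}U$ and $W=U-Q$, we conclude that
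\begin{equation}\label{eq:W}
\|W\|\le C(\delta+\eta^2).
\end{equation}
By \eqref{eq:taylor}, $\mathcal F(U)-\Theta=\frac12B(W,W)+O(\eta^3)$. This proves the second inequality.

To estimate $Q$, take $V=h\nu\in\mathcal Q$ with $h=|w|^2-2(n-k)$, so that $B(U,V)=0$. Since $\|Q\|\le C\eta$, we have $|jU+jQ|\le C\eta(1+|w|^2)$. By the Cauchy--Schwarz inequality, replacing $U$ by $Q$ in the integral in \eqref{eq:first-var} changes it by
\[
\Big|\int_\Gamma\mathcal T(jW,jU+jQ,jV)\rho\Big|\le C\eta\|W\|\le C(\delta+\eta^3).
\]
Now \eqref{eq:cubic} gives $\big|\int_\Gamma q^2h\rho\big|\le C(\delta+\eta^3)$. On the other hand, $h\rho=-2\operatorname{div}_w(\rho w)$, the function $w\cdot\nabla q-2q$ is constant, and $\int_\Gamma q\rho=0$. So
\[
\int_\Gamma q^2h\,\rho=4\int_\Gamma q\,(w\cdot\nabla q)\,\rho=8\int_\Gamma q^2\rho .
\]
Thus $\|Q\|^2\le C(\delta+\eta^3)$. Finally $\|W\|\le\|U\|\le C\eta$, so \eqref{eq:W} gives $\|W\|^2\le C(\delta+\eta^3)$ as well.
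\end{proof}

\section{Uniqueness of cylindrical tangent flows}\label{sec:uniqueness}

\subsection{Discrete differential inequality}

We apply Proposition \ref{prop:loj} to the graph from Theorem \ref{thm:extension}, after rotating it and cutting it off.

\begin{theorem}\label{thm:discrete}
There are $E_*>0$ and $C_1$ such that, if $E(t)\le E_*$ and $\tau\in[t+T,t+T+1]$, then
\begin{align}
E(\tau)&\le C_1\varphi(\tau)+\tfrac12E(t),\label{eq:rec1}\\
\int_\tau^\infty\varphi^2&\le C_1\varphi(\tau)^2+C_1E(t)^{4/3}.\label{eq:rec2}
\end{align}
\end{theorem}

\begin{proof}
Let $E$, $R$, the cylinder $\Gamma$ and the graph function $U$ be as in Theorem \ref{thm:extension}. Put $\eta_0=E^{0.46}$ and $\eta=E^{0.45}$, so that $R\eta_0=o(\eta)$ as $E\to0$. Fix a cutoff $0\le\chi\le1$, supported in $B_{7R}$, with $\chi=1$ on $B_{6R}$ and $|D\chi|\le1$. By \eqref{eq:tail} and its analogue for $\Gamma$,
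\begin{equation}\label{eq:cutoff}
\int_{\Sigma_\tau\setminus B_{5R}}\rho+\int_{\Gamma\setminus B_{5R}}(1+|p|^2)\rho\le CE^3 .
\end{equation}

\textbf{Step 1: Removing the rotation.} Choose $J\in\mathfrak{so}(N)$ with $(Jp)^\perp=\Pi_{\mathcal R}(\chi U)$ and $|J|\le C\eta_0$, and let $\Sigma'=e^{-J}\Sigma_\tau$. On $\Gamma\cap B_{8R}$, the map $p\mapsto e^{-J}(p+U(p))$ is within $CR\eta_0$ of the inclusion in $C^1$. The same holds for its projection $p\mapsto p'$ to $\Gamma$. So $\Sigma'$ is a $CR\eta_0$-graph over $\Gamma$ in $B_{8R-1}$, say of $U'$. We have
\[
e^{-J}(p+U(p))=p+U(p)-Jp+O(R\eta_0^2),
\]
and the derivative of $x-\pi_\Gamma(x)$ at $p$ is the normal projection. Hence, on $\Gamma\cap B_{7R}$,
\[
U'(p)=U'(p')+O(R^2\eta_0^2)=U(p)-(Jp)^\perp+O(R^2\eta_0^2).
\]
Put $\tilde U=\chi U'$. Then $|j\tilde U|\le\eta$. By the choice of $J$ and \eqref{eq:cutoff},
\[
\|\Pi_{\mathcal R}\tilde U\|\le\big\|\Pi_{\mathcal R}\big((1-\chi)(Jp)^\perp\big)\big\|+CR^2\eta_0^2\le\eta^2 .
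\]

\textbf{Step 2: The first variation.} Let $0\le\zeta\le1$ be a cutoff supported in $B_{6R}$, with $\zeta=1$ on $B_{5R}$ and $|D\zeta|\le1$. Over $\Gamma\cap B_{6R}$ the graph of $\tilde U$ is contained in $\Sigma'\cap B_{e^{\tau/2}}$. The first variation of $F$ along a vector field $Z$ is $-\int\langle\phi,Z\rangle\rho$, and $|\phi|$ and $\rho$ are invariant under rotations. So for $V\in H^1$,
\[
|\mathcal F'(\tilde U)(\zeta V)|\le C\varphi(\tau)\|V\|,\qquad|\mathcal F'(\tilde U)((1-\zeta)V)|\le CE^{3/2}\|V\| .
\]
The second bound follows from \eqref{eq:cutoff} and the Cauchy--Schwarz inequality, because $D\mathcal A$ is bounded.

\textbf{Step 3: Conclusion.} Proposition \ref{prop:loj} applies to $\tilde U$, with $\delta=C\varphi(\tau)+CE^{3/2}$ and $\eta^3=E^{1.35}\le E^{4/3}$. Using \eqref{eq:cutoff} once more, we obtain
\begin{align*}
E(\tau)-e^{-\tau/2}&\le C\|\tilde U\|^2+CE^3\le C\varphi(\tau)+CE^{4/3},\\
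F(\Sigma_\tau)-\Theta&\le\mathcal F(\tilde U)-\Theta+CE^3\le C\varphi(\tau)^2+CE^{4/3}.
\end{align*}
Since $e^{-\tau/2}\le E/4$, the first line gives \eqref{eq:rec1} when $E_*$ is small. The second line and \eqref{eq:energy} give \eqref{eq:rec2}.
\end{proof}

\subsection{Final uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:energy} and \eqref{eq:liminf}, there is $t_0$ with $E(t_0)\le E_*$ and $C_1\big(\int_{t_0}^\infty\varphi^2\big)^{1/2}\le E_*/2$. Given $t_j$, choose $t_{j+1}\in[t_j+T,t_j+T+1]$ at which $\varphi^2$ is at most its average over this interval. Set
\[
E_j=E(t_j),\qquad\delta_j=\Big(\int_{t_j+T}^{t_{j+1}+T}\varphi^2\Big)^{1/2},\qquad a_j=(\delta_j^2+E_j^2)^{1/2}>0 .
\]
Then $\varphi(t_{j+1})\le\delta_j$. By \eqref{eq:rec1} and induction, $E_j\le E_*$ for every $j$. So Theorem \ref{thm:discrete} gives, for every $j$,
\[
E_{j+1}^2\le C\delta_j^2+\tfrac12E_j^2,\qquad\sum_{i>j}\delta_i^2\le C\delta_j^2+CE_j^{4/3}.
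\]
Summing the first inequality yields $\sum_{i\ge j}E_i^2\le2E_j^2+C\sum_{i\ge j}\delta_i^2$. As the $a_j$ are bounded, the second inequality then gives
\[
S_j:=\sum_{i\ge j}a_i^2\le Ca_j^{4/3}.
\]
Therefore
\[
a_j=\frac{S_j-S_{j+1}}{a_j}\le C\,\frac{S_j-S_{j+1}}{S_j^{3/4}}\le4C\big(S_j^{1/4}-S_{j+1}^{1/4}\big).
\]
The right side telescopes, so $\sum a_j<\infty$. By the Cauchy--Schwarz inequality,
\[
\int_{t_0+T}^\infty\varphi\le\sqrt{T+1}\,\sum_j\delta_j<\infty .
\]

Now let $g\in C^1_c(\R^N)$. For large $t$,
\[
\Big|\frac d{dt}\int_{\Sigma_t}g\rho\Big|=\Big|\int_{\Sigma_t}\langle Dg-g\phi,\ \phi+e^{-t/2}\mathbf F^\perp\rangle\rho\Big|\le C_g\big(\varphi+\varphi^2+e^{-t/2}\big),
\]
and the right side is integrable in $t$. Hence $\Sigma_t$ converges as a Radon measure when $t\to\infty$. The limit is $\Gamma_0$ with multiplicity one, since this is the limit along one sequence. Finally, for each $s<0$,
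\[
\lambda M_{s/\lambda^2}=\sqrt{-s}\;\Sigma_{\log(\lambda^2/|s|)}\longrightarrow\sqrt{-s}\;\Gamma_0\qquad\text{as }\lambda\to\infty .
\]
So every tangent flow at $(0,0)$ is $\sqrt{-s}\,\Gamma_0$, with multiplicity one.
\end{proof}

\end{document}
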